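\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Fixation lines and the last collision of a $\Lambda$-coalescent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cd}{\stackrel{d}{\rightarrow}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the last collision of a $\Lambda$-coalescent restricted to $[n]$, for an arbitrary finite measure $\Lambda$. Let $\lambda_b$ be the rate at which $b$ blocks all merge at once, and $\gamma_b$ the mean rate at which their number falls. We show that the number of blocks in the last collision is tight if $\sum_b\lambda_b/\gamma_b<\infty$, and tends to infinity in probability otherwise. In the tight case, it converges in distribution if and only if $\Lambda$ is not carried by a logarithmic lattice. This settles the case left open by Kersting, Schweinsberg and Wakolbinger, and proves their conjecture on lattice measures. Whenever there is convergence, we also find the joint scaling limit of the sizes of the blocks involved, extending a theorem of Goldschmidt and Martin for the Bolthausen-Sznitman coalescent.
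\end{abstract}

\section{Introduction}

Let $\Lambda$ be a non-zero finite measure on $[0,1]$. The $\Lambda$-coalescent $(\Pi(t),t\ge0)$ of Pitman \cite{Pitman} and Sagitov \cite{Sagitov} is a Markov process of partitions of $\N$, which we always start from singletons. When its restriction $\Pi^{[n]}$ to $[n]=\{1,\dots,n\}$ has $b$ blocks, each set of $k$ of them merges at rate
\[
\lambda_{b,k}=\int p^{k-2}(1-p)^{b-k}\,\Lambda(dp),\qquad 2\le k\le b.
\]
Lebesgue measure gives the Bolthausen-Sznitman coalescent \cite{BS}. We write
\[
\lambda_b=\lambda_{b,b},\qquad
\gamma_b=\sum_{k=2}^b(k-1)\binom bk\lambda_{b,k},\qquad
\kappa=\int p^{-1}\Lambda(dp).
\]
The coalescent is said to have \emph{dust} if $\kappa<\infty$. Suppose that $\Lambda(\{1\})=0$. Then, almost surely, the number of blocks is finite at all positive times if $\sum 1/\gamma_b<\infty$ (the coalescent \emph{comes down from infinity}), and is infinite at all times otherwise (it \emph{stays infinite}); see \cite{Pitman,Schweinsberg}.

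Let $B_n$ be the number of blocks taking part in the last collision of $\Pi^{[n]}$, and let $M_n$ be the total size of those which do not contain $1$. For the Bolthausen-Sznitman coalescent, Goldschmidt and Martin \cite{GM} used the cutting of random recursive trees to prove that
\begin{equation}\label{eq:GM}
\left(\frac{\log M_n}{\log n},B_n\right)\cd\big(U,1+Y(UE)\big),
\end{equation}
where $U$ is uniform on $[0,1]$, $E$ is standard exponential, $Y$ is a standard Yule process, and the three are independent. The limit of $B_n$ for $\mathrm{Beta}(2-\alpha,\alpha)$ measures was found by Abraham and Delmas \cite{AD1,AD2} for $\alpha\le1/2$ (with information on the blocks themselves for $\alpha=1/2$), and by H\'enard \cite{Henard} and M\"ohle \cite{Mohle} for all $\alpha\in(0,2)$.

The most general results so far are due to Kersting, Schweinsberg and Wakolbinger \cite{KSW}; see also the survey \cite{KW}. Call $\Lambda$ \emph{lattice} if it is carried by $\{1-e^{-dz}:z\in\N\}$ for some $d>0$. They showed that if
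\begin{equation}\label{eq:log}
\int|\log(1-p)|\,\Lambda(dp)<\infty
\end{equation}
then $(B_n)$ is tight, and converges in distribution provided that $\Lambda$ is not lattice. If there is dust and \eqref{eq:log} fails, they showed that $B_n\to\infty$ in probability. They left open the question of tightness for coalescents which stay infinite but have no dust, the class to which the Bolthausen-Sznitman coalescent belongs. They also conjectured that convergence fails for every lattice measure, and proved this for a single atom.

Here we answer both questions. For every $\Lambda$, the condition which decides tightness is
\begin{equation}\label{eq:test}
\sum_{b=2}^\infty\frac{\lambda_b}{\gamma_b}<\infty,
\end{equation}
and the lattice property is the only further obstruction to convergence. We also extend the whole of \eqref{eq:GM}, sizes included, to every $\Lambda$ for which $B_n$ converges. In the dust-free case the right scale for the sizes is given by
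\[
F(x)=\sum_{2\le b\le x}\frac1{\gamma_b},\qquad x\ge1:
\]
the quantity $F(n)-F(n/M_n)$ has a non-degenerate limit. We treat the blocks individually, and in the Bolthausen-Sznitman case this leads to an explicit joint density which refines \eqref{eq:GM}.

Our substitute for the recursive tree is the family of fixation lines in the lookdown model of Donnelly and Kurtz \cite{DK}. These lines go back to Pfaffelhuber and Wakolbinger \cite{PW} and Labb\'e \cite{Labbe}, and H\'enard \cite{Henard} first applied them to the last collision. The scale $F$ is a discrete version of the one used by Berestycki, Berestycki and Limic \cite{BBL} for the speed of coming down from infinity. The main new fact is that the distance between two fixation lines, measured on this scale, converges and has an integrable supremum for every coalescent that stays infinite.

\section{Fixation lines}\label{sec:lines}

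\subsection{The representation}

Let $\nu(dp)=p^{-2}\Lambda(dp)$ and $\chi_b(p)=(1-(1-p)^b)/b$. Then
\begin{equation}\label{eq:gamma}
\frac{\gamma_b}{b}=\int\big(p-\chi_b(p)\big)\,\nu(dp),
\end{equation}
where an atom of $\Lambda$ at $0$ contributes $(b-1)/2$ times its mass. Since $\chi_b(p)$ decreases in $b$, the sequence $w(b)=b/\gamma_b$, $b\ge2$, decreases to $1/\kappa$. We put $w(1)=w(2)$. For the rest of this section we assume that
\begin{equation}\label{eq:standing}
\Lambda(\{0,1\})=0\qquad\text{and}\qquad\sum_{b\ge2}1/\gamma_b=\infty,
\end{equation}
so that the coalescent stays infinite. The letter $C$ denotes constants which depend only on $\Lambda$.

Take a Poisson process of \emph{atoms} $(t,p)$ with intensity $dt\,\nu(dp)$. At each atom, mark every positive integer independently with probability $p$. The coalescent is obtained by ranking its blocks according to their least elements and, at each atom, merging the blocks of marked rank \cite{Pitman}. Let $N^n_t$ be the number of blocks of $\Pi^{[n]}(t)$.

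For a given atom and $a\ge1$, let $W_a$ be the $a$th unmarked integer, and put
\[
a'=\max(a,W_a-1).
\]
The atom turns $m$ blocks into at most $a$ blocks if and only if either $m\le a$ or $[m]$ has fewer than $a$ unmarked elements; that is, if and only if $m\le a'$. The \emph{fixation line} $(L^a_t,t\ge0)$ starts at $a$ and moves from $b$ to $b'$ at each atom. This makes sense because $L^a\wedge n$ is affected only by atoms with at least two marks in $[n]$, and these occur at a finite rate. All the lines use the same atoms, so $L^a_t$ is non-decreasing in both $a$ and $t$. Let $\tau^a_n=\inf\{t:L^a_t\ge n\}$.

The following duality is the one used in \cite[Lemma 2.1]{Henard}.

\begin{prop}\label{prop:dual}
For fixed $t$, the sequence $(L^a_t+1,a\ge1)$ has the same law as the increasing sequence of least elements of the blocks of $\Pi(t)$ which do not contain $1$.
\end{prop}

\begin{proof}
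We have $N^n_t\le a$ if and only if $n$ is at most the result of applying to $a$ the maps $b\mapsto b'$ of the atoms in $[0,t]$, in reverse order. Reversal preserves the law of the atoms. So the arrays $(\one\{N^n_t\le a\})_{n,a}$ and $(\one\{L^a_t\ge n\})_{n,a}$ have the same law.
\end{proof}

In particular, the lines do not explode. Let $G_n(k)$ be the mean time which $N^n$ spends in state $k\ge2$, and let $G_n(a,b]=\sum_{a<k\le b}G_n(k)$. Then
\begin{equation}\label{eq:green}
\P(B_n=k)=\lambda_kG_n(k),\qquad
G_n(a,b]=\int_0^\infty\P(L^a_t<n\le L^b_t)\,dt.
\end{equation}

\subsection{Fixation lines and the Yule process}

Let $H(a)=\sum_{1\le i\le a}1/i$. For an atom with parameter $p$, put $\xi=-\log(1-p)$. When the atom acts on a line at $a$, define $\delta$ by
\[
H(a')-H(a)=\xi+\delta.
\]
The term $\xi$ is common to all lines. The next lemma shows that the remainders are square-summable along a line.

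\begin{lemma}\label{lem:noise}
For fixed $a$ and $p$, we have $\E\delta=-\chi_a(p)$ and $\E\delta^2\le5\,\E[1/a-1/a']$. Consequently, summing over all atoms along the line $L^a$,
\begin{equation}\label{eq:noise}
\E\sum\delta^2\le5/a.
\end{equation}
\end{lemma}

\begin{proof}
Since $W_a$ is a sum of $a$ independent geometric variables with parameter $e^{-\xi}$, we may take $W_a=Z_\xi$, where $Z$ is a Yule process started from $a$ individuals. The process $m_s=H(Z_s-1)-H(a-1)-s$ is a martingale. Let $\rho$ be the minimum of $\xi$ and the time of the first birth. Then
\[
\delta=m_\xi-\tfrac1a\one\{Z_\xi>a\}=(m_\xi-m_\rho)-\rho.
\]
Thus $\E\delta=-\E\rho=-\chi_a(p)$. Computing the quadratic variation of $m$ after time $\rho$ gives
\[
\E\delta^2=\E\sum_{a<i\le a'}i^{-2}+\E\rho^2.
\]
The sum is at most $1/a-1/a'$. Births occur at rate at least $a$, so
\[
\E\rho^2=2a^{-2}\,\P(\mathrm{Poisson}(a\xi)\ge2)\le2a^{-2}\,\P(a'>a)\le4\,\E[1/a-1/a'].
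\]
Finally, \eqref{eq:noise} follows from the compensation formula, since the decrements of $1/L^a$ add up to at most $1/a$.
\end{proof}

For long jumps we use a bound from \cite[Section 2]{KSW}.

\begin{lemma}\label{lem:jump}
If $r=\lfloor k/(2a)\rfloor\ge2$, then a line at $a$ jumps into $[k,\infty)$ at rate at most $2\lambda_r$.
\end{lemma}

\begin{proof}
Choose $2a$ disjoint subsets of $[k]$ of size $r$. If $a'\ge k$, then at least $a$ of them are entirely marked. By Markov's inequality this has probability at most $2p^r$. Now integrate against $\nu$.
\end{proof}

\subsection{Occupation times}

\begin{lemma}\label{lem:occ}
\begin{enumerate}
\item[(i)] If $b\ge1$ and $(u_k,k>b)$ is non-negative and non-increasing, then
\[
\sum_{k>b}G_n(k)\gamma_ku_k\le(b-1)u_{b+1}+\sum_{k>b}u_k.
\]
In particular, $G_n(1,m]\le F(m)$ and $G_n(b,m]\le F(m)-F(b)+w(b)$ for $m\ge b$.
\item[(ii)] For any $a$, the mean time spent by $L^a$ in $[b,2b)$ is at most $2w(b)$. The time spent by $F(L^a)$ in an interval of length $r$ has mean at most $r+C$ and second moment at most $2(r+C)^2$.
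\end{enumerate}
\end{lemma}

\begin{proof}
The sum $\sum_{k=2}^mG_n(k)\gamma_k$ is the mean total size of the jumps of $N^n$ from states in $[2,m]$, so it is at most $m-1$. This proves the first inequality for $u_k=\one\{k\le m\}$, and the general case follows by taking positive linear combinations. The particular cases come from $u_k=\one\{k\le m\}/\gamma_k$.

By monotonicity and the strong Markov property, the time spent by $L^a$ in $[b,m)$ is stochastically at most $\tau^b_m$. By Proposition \ref{prop:dual}, $\E\tau^b_m=G_m(b,m]$. Since $F(2b)-F(b)\le w(b)$, this gives both bounds on the mean. They hold for every starting point, so the Markov property gives the bound on the second moment.
\end{proof}

Summing over the intervals $[2^ia,2^{i+1}a)$, we get
\begin{equation}\label{eq:root}
\E\int_0^\infty(L^a_t)^{-1/2}\,dt\le Ca^{-1/2}.
\end{equation}
At state $b$ we have $\E|\delta|\le\sqrt{5/b}$, by Lemma \ref{lem:noise}. So, along $L^a$ and for any Borel set $I\subseteq(0,1)$,
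\begin{equation}\label{eq:l1}
\E\sum_{\text{atoms with }p\in I}|\delta|\le C\nu(I)a^{-1/2}.
\end{equation}

\subsection{The distance between two lines}

Call an atom \emph{small} if $p\le1/2$ and \emph{large} otherwise. By Lemma \ref{lem:noise} and \eqref{eq:gamma}, for $b\ge1$,
\begin{equation}\label{eq:drift}
w(b)\int_{(0,1/2]}\E[H(b')-H(b)]\,\nu(dp)=1+c_0w(b)+\varepsilon(b),\qquad|\varepsilon(b)|\le C/b,
\end{equation}
where $c_0=\int_{(0,1/2]}(\xi-p)\,\nu(dp)-\int_{(1/2,1)}p\,\nu(dp)$ is finite. Also, $F(b)-F(b-1)=w(b)/b$, so that
\begin{equation}\label{eq:sandwich}
w(b')\big(H(b')-H(b)\big)\le F(b')-F(b)\le w(b)\big(H(b')-H(b)\big).
\end{equation}
We may therefore write
\begin{equation}\label{eq:decomp}
F(L^a_t)=F(a)+t+\int_0^t\big(c_0w(L^a_s)+\varepsilon(L^a_s)\big)\,ds+Q^a_t-A^a_t+J^a_t.
\end{equation}
Here $Q^a$ is the compensated sum of $w(L^a_{s-})(\xi+\delta)$ over small atoms, $A^a$ is the sum over small atoms of the amount by which $w(L^a_{s-})(\xi+\delta)$ exceeds the jump of $F(L^a)$, and $J^a$ is the sum of the jumps of $F(L^a)$ at large atoms.

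By \eqref{eq:sandwich}, each term of $A^a$ lies between $0$ and $(w(L^a_{s-})-w(L^a_s))(\log2+\sup|\delta|)$. The first factors telescope. Hence, using \eqref{eq:noise} and $\int_{(0,1/2]}\xi^2\,\nu(dp)<\infty$,
\begin{equation}\label{eq:AQ}
\E A^a_\infty\le Cw(a),\qquad\E(Q^a_t)^2\le Cw(a)^2(1+t).
\end{equation}

Now put $\Delta^j_t=F(L^j_t)-F(L^1_t)\ge0$.

\begin{prop}\label{prop:gap}
For each $j\ge1$, the variable $\sup_t\Delta^j_t$ is integrable, and $\Delta^j_t$ converges almost surely as $t\to\infty$ to a limit $D_j$. We have $0=D_1\le D_2\le\cdots$.
\end{prop}

\begin{proof}
We subtract the decompositions \eqref{eq:decomp} of the two lines and examine the terms in turn. First, by \eqref{eq:green} and Lemma \ref{lem:occ}(i),
\begin{equation}\label{eq:key}
\E\int_0^\infty\big(w(L^1_t)-w(L^j_t)\big)\,dt
=\sum_{m\ge2}\big(w(m-1)-w(m)\big)G_m(1,j]\le w(1)F(j).
\end{equation}
Together with \eqref{eq:root} and \eqref{eq:AQ}, this shows that the difference of the integral terms, and $A^j-A^1$, have integrable total variation on $[0,\infty)$.

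The jump of the martingale $Q^j-Q^1$ at a small atom has square at most
\[
3\xi^2w(1)\big(w(L^1_{s-})-w(L^j_{s-})\big)+3w(1)^2\big((\delta^1)^2+(\delta^j)^2\big),
\]
where $\delta^1$ and $\delta^j$ are the remainders for the two lines. By \eqref{eq:key} and \eqref{eq:noise}, this martingale is bounded in $L^2$.

For the large atoms, write $F(b)=\Phi(H(b))$, where $\Phi$ is linear with slope $w(b)$ on $[H(b-1),H(b)]$. Then $\Phi$ is concave and $w(1)$-Lipschitz. The jump of $F$ from a state with $H$-value $y$ is within $w(1)|\delta|$ of $\Phi(y+\xi)-\Phi(y)$, and this last quantity is non-increasing in $y$. So, by \eqref{eq:l1}, $J^j-J^1$ is the sum of a non-increasing process started at $0$ and a process of integrable total variation.

Altogether, $\Delta^j=\Xi-I$, where $\Xi$ converges almost surely, $\sup_t|\Xi_t|$ is integrable, and $I$ is non-negative and non-decreasing. Since $\Delta^j\ge0$, the process $I$ is almost surely bounded, and both claims follow.
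\end{proof}

\begin{cor}\label{cor:ui}
For each $j$,
\begin{equation}\label{eq:tail}
\lim_{K\to\infty}\sup_n\int_0^\infty\P\big(L^1_t<n\le L^j_t,\ \Delta^j_t>K\big)\,dt=0.
\end{equation}
Moreover, the variables $\tau^1_n-\tau^j_n$, $n\ge1$, are uniformly integrable.
\end{cor}

\begin{proof}
If $L^1_t<n\le L^j_t$, then $0<F(n)-F(L^1_t)\le\Delta^j_t$. Split the integral according to the interval $(m,m+1]$ which contains $F(n)-F(L^1_t)$. The $m$th part counts only times after $\Delta^j$ first exceeds $m\vee K$. By the strong Markov property and Lemma \ref{lem:occ}(ii), the integral is at most
\[
C\sum_{m\ge0}\P\Big(\sup_t\Delta^j_t>m\vee K\Big),
\]
which tends to $0$ by Proposition \ref{prop:gap}.

Next, $\tau^1_n-\tau^j_n$ is the total time for which $L^1_t<n\le L^j_t$. The part of this time during which $\Delta^j_t\le K$ is bounded in $L^2$, uniformly in $n$, by Lemma \ref{lem:occ}(ii). The rest has uniformly small mean when $K$ is large.
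\end{proof}

\section{The last collision of the $\Lambda$-coalescent}

\subsection{Main results}

\begin{thm}\label{thm:criterion}
Let $\Lambda$ be any non-zero finite measure on $[0,1]$.
\begin{enumerate}
\item[(i)] If \eqref{eq:test} fails, then $B_n\to\infty$ in probability.
\item[(ii)] If \eqref{eq:test} holds and $\Lambda$ is not lattice, then $B_n$ converges in distribution to a finite random variable.
\item[(iii)] If \eqref{eq:test} holds and $\Lambda$ is lattice, then $(B_n)$ is tight but does not converge in distribution.
\end{enumerate}
\end{thm}

We turn to the sizes. List the blocks in the last collision of $\Pi^{[n]}$ by their least elements $1=R_{n,1}<\dots<R_{n,B_n}$, and let $M_{n,1},\dots,M_{n,B_n}$ be their sizes, so that $M_n=n-M_{n,1}$. If $\sum1/\gamma_b<\infty$, then $\Pi$ itself has a last collision, between finitely many blocks of positive frequency, and the $M_{n,i}/n$ converge almost surely to those frequencies. If $\sum1/\gamma_b=\infty$, then $\Lambda(\{0\})=0$, and \eqref{eq:test} forces $\Lambda(\{1\})=0$. So the next theorem covers all the remaining measures for which $B_n$ converges. Put
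\[
\theta=1\quad\text{if }\kappa=\infty,\qquad
\theta=\frac{\kappa}{\int|\log(1-p)|\,\nu(dp)}\quad\text{if }\kappa<\infty.
\]

\begin{thm}\label{thm:sizes}
Suppose that $\sum1/\gamma_b=\infty$, that \eqref{eq:test} holds and that $\Lambda$ is not lattice. With $D_j$ as in Proposition \ref{prop:gap}, the formula
\begin{equation}\label{eq:law}
\E\big[\phi(V_2,\dots,V_j);B=j\big]
=\theta\lambda_j\,\E\int_{D_{j-1}}^{D_j}\phi(v-D_1,\dots,v-D_{j-1})\,dv,\qquad j\ge2,
\end{equation}
for bounded measurable $\phi$, defines the law of a random vector $(B,V_2,\dots,V_B)$.
\begin{enumerate}
\item[(i)] If there is no dust, then
\[
\Big(B_n,\big(F(n)-F(n/M_{n,i})\big)_{2\le i\le B_n}\Big)\cd\big(B,(V_i)_{2\le i\le B}\big),
\]
and, jointly with this, $F(n)-F(n/M_n)\cd V_2$.
\item[(ii)] If there is dust, then $(B_n,M_{n,2},\dots,M_{n,B_n})$ converges in distribution without normalisation. In particular $(B_n,M_n)\cd(B,M)$, where
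\[
\E[s^M;B=j]=\P\big(1-e^{-\kappa V_2}<s,\ B=j\big),\qquad0<s<1.
\]
\end{enumerate}
\end{thm}

These theorems are proved in Sections \ref{sec:pfsizes} and \ref{sec:pfcrit}. In the Bolthausen-Sznitman case, the law \eqref{eq:law} can be computed.

\begin{prop}\label{prop:BS}
For the Bolthausen-Sznitman coalescent,
\[
\Big(B_n,\big(\log M_{n,i}/\log n\big)_{2\le i\le B_n}\Big)\cd\big(B,(U_i)_{2\le i\le B}\big),
\]
where, for $j\ge2$ and $1>u_2>\dots>u_j>0$,
\[
\P(B=j,\ U_2\in du_2,\dots,U_j\in du_j)=\frac{((j-2)!)^2}{(1+u_2+\dots+u_j)^{j-1}}\,du_2\cdots du_j.
\]
\end{prop}

\begin{proof}
Here $\lambda_b=1/(b-1)$ and $\gamma_b=b(H(b)-1)$, so $F(x)-\log\log x$ converges. Theorem \ref{thm:sizes}(i) gives the convergence, with $U_i=1-e^{-V_i}$.

The partition $\Pi(t)$ is that of the $(\alpha,0)$-Chinese restaurant process with $\alpha=e^{-t}$ \cite{BS,Pitman,GM}: if $[m]$ meets $k$ blocks, then $m+1$ starts a new one with probability $k\alpha/m$. By Proposition \ref{prop:dual}, with $L^0_t=0$,
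\[
\P(L^k_t\ge m\mid L^1_t,\dots,L^{k-1}_t)=\prod_{L^{k-1}_t<i<m}(1-k\alpha/i).
\]
So the variables $e^{-t}(H(L^k_t)-H(L^{k-1}_t))$ converge jointly in law, as $t\to\infty$, to independent exponential variables of rates $k=1,2,\dots$. Their partial sums $T_k$ are the birth times of a standard Yule process, and it follows that $(D_k)_{k\ge1}$ has the law of $(\log(T_k/T_1))_{k\ge1}$.

Substitute $v=\log(s/T_1)$ in \eqref{eq:law}, so that $dv=ds/s$ and $U_i=1-T_{i-1}/s$. On the event $\{T_{j-1}<s\le T_j\}$, the vector $(T_1,\dots,T_{j-1})$ has density $(j-1)!\exp(t_1+\dots+t_{j-1}-js)$. The required density is therefore
\begin{equation}\label{eq:BSint}
(j-2)!\int_0^\infty s^{j-2}e^{-s(1+u_2+\dots+u_j)}\,ds,
\end{equation}
which has the stated value.
\end{proof}

Integrating $u_3,\dots,u_j$ out of \eqref{eq:BSint}, with $u_2=u$, leaves
\[
\int_0^\infty e^{-s}e^{-su}(1-e^{-su})^{j-2}\,ds=\P\big(1+Y(uE)=j\big),
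\]
and so we recover \eqref{eq:GM}.

Condition \eqref{eq:test} can also be written as a moment condition near $p=1$. In the sum $\sum_bp^{b-2}/\gamma_b$, the terms with $b\le1/(1-p)$ have $p^{b-2}\ge e^{-1}$, and the other terms add up to at most $w(2)$. Thus \eqref{eq:test} is equivalent to
\begin{equation}\label{eq:moment}
\int F\Big(\frac1{1-p}\Big)\,\Lambda(dp)<\infty.
\end{equation}
In the presence of dust, this is \eqref{eq:log}. Without dust it is weaker, as the following family shows.

\begin{cor}\label{cor:log}
Suppose that $\gamma_b\sim cb(\log b)^\beta$ for some $c>0$ and $0<\beta\le1$.
\begin{enumerate}
\item[(i)] If $\beta=1$, then $B_n$ converges in distribution if and only if $\int\log\log\frac e{1-p}\,\Lambda(dp)<\infty$. In that case, $(\log M_n/\log n,B_n)\cd(1-e^{-cV_2},B)$.
\item[(ii)] If $\beta<1$, then $B_n$ converges in distribution if and only if $\int|\log(1-p)|^{1-\beta}\,\Lambda(dp)<\infty$. In that case, $(\log M_n/(\log n)^\beta,B_n)\cd(cV_2,B)$.
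\end{enumerate}
\end{cor}

\begin{proof}
There is no dust, so $\Lambda$ is not lattice. Insert the asymptotics of $\gamma_b$ into \eqref{eq:moment} and Theorem \ref{thm:sizes}(i).
\end{proof}

\emph{Remarks. (a)} Part (i) applies whenever $\Lambda$ has a density near $0$ which tends to $c$ there. For instance, the density $(1-p)^{-1}(1+|\log(1-p)|)^{-2}$ violates \eqref{eq:log}, and yet $B_n$ converges. It was anticipated in \cite{KSW} that \eqref{eq:log} would not be necessary for dust-free coalescents.

\emph{(b)} By \eqref{eq:law}, $V_2$ has density $\theta\,\E\lambda_{J(v)}$ on $(0,\infty)$, where $J(v)=\inf\{j:D_j\ge v\}$ and $\lambda_\infty=0$. This density is non-increasing. In particular, the limit in Theorem \ref{thm:sizes}(i) is never degenerate.

\emph{(c)} We have an explicit form for the law of $(D_j)$ only in the Bolthausen-Sznitman case, and we do not address the rate at which $B_n$ grows when \eqref{eq:test} fails.

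\subsection{The coalescent in reversed time}

Let $q_{m,l}=\binom m{m-l+1}\lambda_{m,m-l+1}$ be the rate at which the number of blocks jumps from $m$ to $l$, and let $q_m=\sum_{l<m}q_{m,l}$. Consider the non-negative solutions $(g_m,m\ge2)$ of
\begin{equation}\label{eq:inv}
\sum_{m>l}g_mq_{m,l}=g_lq_l\quad(l\ge2),\qquad\sum_{m\ge2}g_m\lambda_m=1.
\end{equation}
Theorem 4 of \cite{KSW} says that there is no solution if $B_n\to\infty$ in probability, that $g_m=\P(B=m)/\lambda_m$ is the only solution if $B_n\cd B<\infty$, and that there are at least two solutions if $(B_n)$ is tight but not convergent. Theorem 5 there says that, in the convergent case, $N^n$ read backwards from its last jump converges in Skorohod space to a Markov chain with rates $g_mq_{m,l}/g_l$ from $l$ to $m$. Combining these results with ours gives a complete classification.

\begin{cor}
The system \eqref{eq:inv} has a solution if and only if \eqref{eq:test} holds. The solution is unique, and the reversed block-counting processes converge, if and only if in addition $\Lambda$ is not lattice. Under the hypotheses of Theorem \ref{thm:sizes}, the solution is $g_m=\theta\,\E[D_m-D_{m-1}]$.
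\end{cor}

This extends the limit theorem in \cite{GM} for the reversed transition probabilities of the Bolthausen-Sznitman coalescent.

\subsection{Proof of Theorem \ref{thm:sizes}}\label{sec:pfsizes}

We assume \eqref{eq:test} and \eqref{eq:standing} throughout this subsection. The argument rests on three lemmas, of which the second serves to prove the third.

\begin{lemma}\label{lem:tight}
The sequence $(B_n)$ is tight.
\end{lemma}

\begin{lemma}\label{lem:over}
The variables $L^a_{\tau^a_n}/n$, $1\le a<n$, form a tight family.
\end{lemma}

\begin{lemma}\label{lem:renewal}
Suppose that $\Lambda$ is not lattice. For each $a\ge1$ and $r>0$, the mean time spent by $F(L^a)$ in $[x,x+r)$ tends to $\theta r$ as $x\to\infty$.
\end{lemma}

We first deduce the theorem from them. Fix $j\ge2$, and write $\Delta_t=(\Delta^1_t,\dots,\Delta^j_t)$ and $D=(D_1,\dots,D_j)$. Define measures $\mu_n$ and $\mu$ on $\R\times\R^j$ by
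\[
\mu_n(g)=\E\int_0^\infty g\big(F(n)-F(L^1_t),\Delta_t\big)\,dt,\qquad
\mu(g)=\theta\,\E\int_\R g(v,D)\,dv.
\]
We claim that $\mu_n(g)\to\mu(g)$ for every continuous $g$ with compact support.

Fix $s,\eta>0$. The contribution of $t\le s$ to $\mu_n(g)$ tends to $0$, since $F(n)\to\infty$. For $t>s$, replace $\Delta_t$ by $\Delta_s$. Apply Lemma \ref{lem:occ}(ii) at time $s$, and again at the first later time when $|\Delta_t-\Delta_s|>\eta$. This shows that the error is at most
\[
C_g\Big(\omega_g(\eta)+\P\big(\sup_{t\ge s}|\Delta_t-\Delta_s|>\eta\big)\Big),
\]
where $\omega_g$ is the modulus of continuity of $g$ and $C_g$ depends only on $g$ and $\Lambda$. After the replacement, condition on the atoms up to time $s$. By Lemma \ref{lem:renewal} and bounded convergence, the integral tends to $\theta\,\E\int g(v,\Delta_s)\,dv$. Letting $s\to\infty$ and then $\eta\to0$ proves the claim, by Proposition \ref{prop:gap}.

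Let $\Gamma=\{(v,y):y_{j-1}<v\le y_j\}$. The point $(F(n)-F(L^1_t),\Delta_t)$ lies in $\Gamma$ exactly when $L^{j-1}_t<n\le L^j_t$. The boundary of $\Gamma$ is $\mu$-null, and the restrictions of the $\mu_n$ to $\Gamma$ are tight by \eqref{eq:tail}. So these restrictions converge weakly to the restriction of $\mu$.

Put $V_{n,i}=F(n)-F(R_{n,i}-1)$. When there are $j$ blocks, they all merge at rate $\lambda_j$. Hence, by the compensation formula and Proposition \ref{prop:dual}, for bounded continuous $\phi$,
\[
\E\big[\phi(V_{n,2},\dots,V_{n,j});B_n=j\big]
=\lambda_j\int_\Gamma\phi(v-y_1,\dots,v-y_{j-1})\,\mu_n(dv,dy).
\]
This converges to the right-hand side of \eqref{eq:law}. By Lemma \ref{lem:tight}, the limit has total mass $1$, and
\begin{equation}\label{eq:least}
\big(B_n,(V_{n,i})_{2\le i\le B_n}\big)\cd\big(B,(V_i)_{2\le i\le B}\big).
\end{equation}
In particular, $R_{n,2}\to\infty$ in probability.

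We now pass from least elements to sizes. The partition just before the last collision is exchangeable. So if its blocks are put in uniformly random order then, given the sizes, a block of size $m$ is a uniformly chosen $m$-subset of $[n]$. Its least element $R$ satisfies
\[
\P(Rm/n\le\eta)\le\eta,\qquad
\P(Rm/n>K)\le(1-m/n)^{\lfloor Kn/m\rfloor}\le e^{1-K}.
\]
Since $(B_n)$ is tight, a union bound shows that
\begin{equation}\label{eq:RM}
\max_{i\le B_n}\big|\log(R_{n,i}M_{n,i}/n)\big|\quad\text{is tight.}
\end{equation}

Suppose that there is no dust. Then $w(b)\to0$, and for $1\le x\le y$ we have $F(y)-F(x)\le w(\lfloor x\rfloor)(1+\log(y/x))$. By \eqref{eq:RM}, we may replace $R_{n,i}-1$ by $n/M_{n,i}$ in \eqref{eq:least}. Moreover, $M_n$ is within a factor $B_n$ of $\max_{i\ge2}M_{n,i}$, and $V_2=\max_iV_i$. This proves (i).

Suppose that there is dust. Then $\gamma_b\sim\kappa b$, so \eqref{eq:least} says that the $R_{n,i}/n$, $i\ge2$, converge jointly to the $e^{-\kappa V_i}$. By \eqref{eq:RM}, the sizes $M_{n,i}$, $i\ge2$, are tight. Put the blocks not containing $1$ in uniformly random order. Given that their sizes are $m_2,\dots,m_j$, the probability that their least elements exceed $(1-s_2)n,\dots,(1-s_j)n$ respectively tends to $\prod_is_i^{m_i}$. Thus any subsequential limit $(\tilde M_i)$ of the randomly ordered sizes satisfies
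\[
\E\Big[\prod_{i=2}^js_i^{\tilde M_i};B=j\Big]
=\P\big(1-e^{-\kappa\tilde V_i}<s_i\text{ for }2\le i\le j,\ B=j\big),
\]
where $(\tilde V_i)$ is $(V_i)$ in random order. (Each $V_i$ has a density, by \eqref{eq:law}.) This determines the limit. The order of least elements is a size-biased order, so $(M_{n,i})_{i\ge2}$ converges as well. Taking all the $s_i$ equal gives the formula in (ii).

We are left with the lemmas.

\begin{proof}[Proof of Lemma \ref{lem:tight}]
The sequence $u_k=\lambda_k/\gamma_k$ is non-increasing and summable, so $ku_k\to0$. By \eqref{eq:green} and Lemma \ref{lem:occ}(i),
\[
\P(B_n>b)\le(b-1)u_{b+1}+\sum_{k>b}u_k,
\]
and the right-hand side tends to $0$ as $b\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:over}]
Let $2^{m-1}<n\le2^m$ and $K\in\N$. By Lemma \ref{lem:jump}, a line in $[2^i,2^{i+1})$, where $i<m$, jumps to $2^{K+3}n$ or beyond at rate at most $2\lambda_{2^{K+m-i}}$. So Lemma \ref{lem:occ}(ii) gives
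\[
\P\big(L^a_{\tau^a_n}\ge2^{K+3}n\big)
\le4\sum_{i=0}^{m-1}w(2^i)\lambda_{2^{K+m-i}}
\le4\sum_{i\ge0}w(2^i)\lambda_{2^{K+1+i}}.
\]
The second step is the rearrangement inequality, both $w$ and $\lambda$ being non-increasing. By Cauchy condensation, \eqref{eq:test} says that $\sum_{i\ge1}w(2^i)\lambda_{2^i}<\infty$. Since $\lambda_b\to0$, the bound tends to $0$ as $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:renewal}]
We first find a subordinator $\sigma$, with $\E\sigma_1=1/\theta$, such that for each $t$,
\begin{equation}\label{eq:sub}
F(L^b_t)-F(b)\to\sigma_t\quad\text{in probability as }b\to\infty.
\end{equation}
If there is no dust, take $\sigma_t=t$. Indeed, $w(b)\to0$, so the integral, $Q^b_t$ and $A^b_t$ in \eqref{eq:decomp} tend to $0$ in probability, by \eqref{eq:AQ}. The same holds for $J^b_t$, which is at most $w(b)$ times the sum of $\xi+|\delta|$ over the finitely many large atoms in $[0,t]$; see \eqref{eq:l1}.

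If there is dust, let $S_t$ be the sum of $\xi$ over the atoms in $[0,t]$. (This is the subordinator used in \cite{Pitman,GIM,KSW} to approximate $\log n-\log N^n$.) It has finite mean, since
\[
\int(\xi-p)\,\nu(dp)=\sum_{b\ge2}\lambda_b/b\le\kappa\sum_{b\ge2}\lambda_b/\gamma_b.
\]
The difference $H(L^b_t)-H(b)-S_t$ is the sum of the remainders $\delta$ up to time $t$. By Lemma \ref{lem:noise}, its compensator is at most $t\int\chi_b\,d\nu$ in absolute value, and the compensated sum has variance at most $5/b$. Both bounds tend to $0$. Since $w(b)\to1/\kappa$, we obtain \eqref{eq:sub} with $\sigma=S/\kappa$.

In either case, $\sigma$ is not confined to a lattice. Let $\mathcal U(I)$ be the mean time which it spends in $I$. By the renewal theorem (see \cite[Chapter I]{Bertoin}), $\mathcal U[z,z+r)\to\theta r$ as $z\to\infty$, for every $r>0$.

Fix $K>0$ and $0<\eta<r/2$, and let $f_b(z)$ be the mean time spent by $F(L^b)-F(b)$ in $[z,z+r)$. As $b\to\infty$, uniformly in $z\in[K,2K]$,
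\begin{equation}\label{eq:U}
\mathcal U[z+\eta,z+r-\eta)-o(1)\le f_b(z)\le\mathcal U[z-\eta,z+r+\eta)+o(1).
\end{equation}
To see this, use \eqref{eq:sub} and bounded convergence for times $t\le T$. The times $t>T$ contribute at most $\E\zeta^2/T$, where $\zeta$ is the time at which the process in question leaves $[0,2K+2r]$. This second moment is bounded uniformly in $b$, by Lemma \ref{lem:occ}(ii), and is finite for $\sigma$.

Finally, stop $L^a$ when $F(L^a)$ first reaches $[x-2K,\infty)$, and call its position $b$. By Lemma \ref{lem:over} and the bound $F(b)-F(n)\le w(1)\log(b/n)$, we have $x-F(b)\in[K,2K]$ outside an event whose probability tends to $0$ as $K\to\infty$, uniformly in large $x$. On that event, the remaining occupation time has mean at most $r+C$. Now apply the strong Markov property and \eqref{eq:U}, and let $x\to\infty$, $K\to\infty$ and $\eta\to0$, in that order.
\end{proof}

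\subsection{Proof of Theorem \ref{thm:criterion}}\label{sec:pfcrit}

We begin by reducing to \eqref{eq:standing}. If $\Lambda$ is carried by $\{1\}$, then $B_n=n$ and \eqref{eq:test} fails. Otherwise, removing an atom at $1$ changes $\gamma_b$ by at most a constant factor. The effect of such an atom is to merge all blocks at an independent exponential time.

If $\sum1/\gamma_b<\infty$, then \eqref{eq:test} holds and $\Lambda$ is not lattice, since a lattice measure has dust. Also, $\Pi$ has a last collision involving finitely many blocks, so $B_n$ converges almost surely. If $\sum1/\gamma_b=\infty$ and $\Lambda(\{1\})>0$, then \eqref{eq:test} fails. In this case there are infinitely many blocks just before the exponential time, so $B_n\to\infty$. Since an atom at $0$ makes $\sum1/\gamma_b$ finite, we may now assume \eqref{eq:standing}. Part (ii) is then contained in Theorem \ref{thm:sizes}.

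\medskip
For part (i), fix $j\ge2$, write $\lambda(b)=\lambda_b$, and put
\[
X_n=\tau^1_n-\tau^j_n,\qquad\Theta_t=\int_0^t\lambda(L^j_s)\,ds.
\]

\begin{lemma}\label{lem:product}
For all $n$, we have $\E[X_n\Theta_{\tau^j_n}]\le F(j)$.
\end{lemma}

\begin{lemma}\label{lem:div}
If \eqref{eq:test} fails, then $\Theta_\infty=\infty$ almost surely.
\end{lemma}

Since $\tau^j_n\to\infty$, these lemmas show that $X_n\to0$ in probability when \eqref{eq:test} fails. By Corollary \ref{cor:ui}, $\E X_n\to0$. Then \eqref{eq:green} gives
\[
\P(B_n\le j)\le\lambda_2G_n(1,j]=\lambda_2\,\E X_n\to0,
\]
which is part (i).

\begin{proof}[Proof of Lemma \ref{lem:product}]
On $\{s<\tau^j_n\}$, we have $X_n=\int_s^\infty\one\{L^1_t<n\le L^j_t\}\,dt$. By \eqref{eq:green}, the conditional mean of this integral given the atoms up to time $s$ is $G_n(L^1_s,L^j_s]$. Since $\lambda$ is non-increasing,
\begin{align*}
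\E[X_n\Theta_{\tau^j_n}]
&\le\int_0^\infty\E\big[\lambda(L^j_s)\,G_n(L^1_s,L^j_s]\big]\,ds\\
&\le\sum_{k\ge2}\lambda_kG_n(k)\int_0^\infty\P(L^1_s<k\le L^j_s)\,ds
=\sum_{k\ge2}\P(B_n=k)\,G_k(1,j].
\end{align*}
This is at most $F(j)$, by Lemma \ref{lem:occ}(i).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:div}]
We use a truncated-mean argument of the kind introduced by Erickson \cite{Erickson} for random walks. Suppose that $\P(\Theta_\infty<K)=\eta>0$ for some $K$. By monotonicity, this probability is at least $\eta$ for a line started from any state above $j$. The strong Markov property then gives $\P(\Theta_\infty>iK)\le(1-\eta)^i$ for $i\in\N$, so $\E\Theta_\infty<\infty$. Writing $\lambda_b=\sum_{k\ge b}(\lambda_k-\lambda_{k+1})$, we deduce that
\begin{equation}\label{eq:finite}
\sum_{k\ge2}(\lambda_k-\lambda_{k+1})\,\E\tau^j_k<\infty.
\end{equation}

Let $s_m=\sum_{b=2}^m\lambda_b/\gamma_b$. We bound the mean rate of increase of $F(L\wedge m)$ for a line $L$ at $a<m$. Small atoms contribute at most $C$, by \eqref{eq:drift} and \eqref{eq:sandwich}. Large atoms contribute the sum, over $a<k\le m$, of $1/\gamma_k$ times the rate of large atoms with $a'\ge k$. The terms with $k<4a$ add up to at most $C$. For each $r\ge2$, there are $2a$ values of $k$ with $\lfloor k/(2a)\rfloor=r$, and each has $1/\gamma_k\le w(r)/(2ar)=1/(2a\gamma_r)$. By Lemma \ref{lem:jump}, they contribute at most $2\lambda_r/\gamma_r$ in all. So the rate of increase is at most $C+2s_m$, and Dynkin's formula at time $\tau^j_{k\wedge m}$ gives
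\[
F(k\wedge m)\le F(j)+(C+2s_m)\,\E\tau^j_k\qquad\text{for all }k,m\ge2.
\]
Choose $k_0$ so that the terms of \eqref{eq:finite} with $k>k_0$ add up to at most $1/4$. Then
\[
s_m=\sum_{k\ge2}(\lambda_k-\lambda_{k+1})F(k\wedge m)
\le\lambda_2\big(F(k_0)+F(j)\big)+\tfrac14(C+2s_m).
\]
Hence $(s_m)$ is bounded, which is \eqref{eq:test}.
\end{proof}

Finally, we prove part (iii). Tightness is Lemma \ref{lem:tight}. By \eqref{eq:green}, it is enough to find $a<b$ for which $G_n(a,b]$ does not converge as $n\to\infty$.

Let $\Lambda$ be carried by $\{1-e^{-dz}:z\in\N\}$. Then $\nu$ has finite total mass $|\nu|$. The sum $S_t$ of $\xi$ over the atoms in $[0,t]$ is a compound Poisson process on $d\mathbb Z$, and it has finite mean, as in the proof of Lemma \ref{lem:renewal}. Let $h_k$ be the mean time which it spends at $kd$. By the elementary renewal theorem, $\limsup_kh_k\ge d/\E S_1>0$. After any stopping time, the mean time which $S$ spends at a given point is at most $1/|\nu|$.

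Given $a$, let $b$ be the least integer with $H(b)\ge H(a)+d/2$. Let $Z_t$ be $1/a$ plus the sum of $|\delta|$ over all atoms in $[0,t]$ and over both lines $L^a$ and $L^b$. By \eqref{eq:l1}, $\E Z_\infty\le Ca^{-1/2}$. Put $y_n=H(n)-H(a)$. Both $H(L^a_t)-H(a)-S_t$ and $H(L^b_t)-H(a)-d/2-S_t$ are at most $Z_t$ in absolute value, so
\[
\{Z_t<y_n-S_t<d/2-Z_t\}\subseteq\{L^a_t<n\le L^b_t\}\subseteq\{-Z_t\le y_n-S_t\le d/2+Z_t\}.
\]

Since $y_n\to\infty$ and $y_{n+1}-y_n\to0$, for every large $k$ there is an $n$ with $|y_n-kd-d/4|\le d/8$. For this $n$, the first event occurs whenever $S_t=kd$ and $Z_t<d/8$. Stopping when $Z$ reaches $d/8$, we obtain
\[
G_n(a,b]\ge h_k-|\nu|^{-1}\,\P(Z_\infty\ge d/8)\ge h_k-Ca^{-1/2}.
\]
For every large $k$ there is also an $n$ with $|y_n-kd-3d/4|\le d/8$. For this $n$, the points of $y_n-d\mathbb Z$ on either side of $[0,d/2]$ are at distances at least $d/8+id$, $i\ge0$, from that interval. Stopping when $Z$ reaches each of these distances, we obtain
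\[
G_n(a,b]\le2|\nu|^{-1}\sum_{i\ge0}\P(Z_\infty\ge d/8+id)\le Ca^{-1/2}.
\]
Thus, if $a$ is large enough, $\limsup_nG_n(a,b]>\liminf_nG_n(a,b]$. \hfill$\Box$

\end{document}
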